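\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\U}{\mathbb{U}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\Fn}{\mathscr{F}^{(n)}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\AU}{A^\infty_{\mathbb U}}
\newcommand{\To}{\longrightarrow}

\begin{document}

\title[Rochberg families from the diagonal]{Analytic families of Rochberg spaces by restriction to the diagonal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cabello S\'anchez, Castillo and Corr\^ea proved that the Rochberg spaces of a given order generated by an acceptable space of analytic functions are, up to equivalent norms, the spaces of values of another acceptable space. We give a short proof which treats all orders and all domains at once and yields equality of norms.
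\end{abstract}

\maketitle

\section{Introduction}

This note concerns the spaces of Taylor coefficients that Rochberg \cite{roch} brought into complex interpolation. If $\F$ is a Banach space of vector-valued analytic functions on a domain $\U$, its $n$-th Rochberg space at $z\in\U$ is the quotient
$$
\Fn_z=\left\{\left(\frac{f^{(n-1)}(z)}{(n-1)!},\dots,f'(z),f(z)\right):f\in\F\right\}.
$$
For $n=1$ one gets the analytic family $(\F_z)_{z\in\U}$ of $\F$. Cabello S\'anchez, Castillo and Corr\^ea \cite{ccc} showed that the higher order spaces are analytic families too. To do so they relaxed the \emph{admissible} spaces of Kalton and Montgomery-Smith \cite{km} to what they called \emph{acceptable} spaces. Their main result \cite[Theorem~6.8]{ccc} attaches to each acceptable $\F$ and each $n\geq2$ an acceptable $\sT$ which contains the arrays $(f^{(n-1)}/(n-1)!,\dots,f)$, with norm $\|f\|_\F$, and satisfies $\sT_z=\Fn_z$, with equivalent norms, at every point.

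Their proof, the only earlier one we know, builds $\sT$ on the disc as an iterated twisted sum of copies of $\F$. The module structure, the division by conformal maps and the identity $\sT_z=\Fn_z$ are then established by induction on $n$, using commutator estimates and an interpolation lemma from \cite{cck}. These estimates involve derivatives of the multipliers, so a general domain needs a second step, in which the space is transported from the disc and corrected by matrices coming from Fa\`a di Bruno's formula.

We use two variables instead. Take a bounded analytic map $z\mapsto G_z$ from $\U$ into $\F$ and record, for each $z$, the first $n$ Taylor coefficients of the function $G_z$ at that same point $z$. The values so obtained fill the Rochberg spaces, since $G$ may be constant. Multipliers act on the parameter and derivatives act on the other variable, so no multiplier is ever differentiated. What remains is division by a conformal map, and this takes one formula, (\ref{eq:P}) below. There is no induction on the order and no change of domain. The only outside tools are the uniform boundedness principle, Cauchy's estimates and the Schwarz lemma.

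The ingredients have precedents. Describing jets as functions of two variables modulo those vanishing to a given order on the diagonal is the idea behind Grothendieck's principal parts \cite[\S16]{ega}. For Hilbert modules of analytic functions, restriction of normal derivatives to a hypersurface is the jet construction of Douglas, Misra and Varughese \cite{dmv}; see also \cite[\S1]{dm}. Factoring a power of a conformal map out of a function of $\F$ is done in \cite[Lemma~2]{cck}. Moving a zero from one point to another, as (\ref{eq:P}) does, is the device behind the estimates for the Kadets distance of Kalton and Ostrovskii \cite[Theorem~4.5]{ko}, extended to Rochberg spaces in \cite{ccfg}. Our contribution is to combine these ideas into a proof of the theorem.

The note is arranged as follows. Section~2, \emph{Acceptable spaces and Rochberg spaces}, contains the definitions. Section~3, \emph{The analytic family of Rochberg spaces}, contains the whole proof and ends with the main result, Theorem~\ref{th:main}. Section~4, \emph{Derivation of the family. A counter-example}, has two complements: our space has the same Rochberg spaces as the one in \cite{ccc}, and the theorem fails for admissible spaces. The Appendix recalls the algebra that enters the definition of an acceptable space.

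\subsection{Notation}
Throughout, $\U\subset\mathbb C$ is a domain conformally equivalent to the unit disc $\D$, and a conformal map $\U\To\D$ is always onto. We fix a complex Banach space $\Sigma$ and give $\Sigma^n$ the sum norm. For a Banach space $X$, we write $H^\infty(\U,X)$ for the Banach space of bounded analytic maps $\U\To X$ with the supremum norm $\|\cdot\|_\infty$, and $H^\infty(\U)$ when $X=\mathbb C$. Lists of Taylor coefficients are written as in \cite{ccc}:
$$
\tau_{(n,0]}f=\left(\frac{f^{(n-1)}}{(n-1)!},\dots,f',f\right).
$$
Once $n$ is fixed we abbreviate $Jf=\tau_{(n,0]}f$ and $J_zf=(Jf)(z)$. Thus $J_zf=0$ means that $f$ vanishes to order at least $n$ at $z$.

\section{Acceptable spaces and Rochberg spaces}

The following notion is \cite[Definition~2.2]{ccc}. About the Fr\'echet algebra $\AU$ we only need to know that it is continuously contained in $H^\infty(\U)$; see the Appendix.

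\begin{definition}\label{def:ac}
A Banach space $\F$ of analytic functions $\U\To\Sigma$ is \emph{acceptable} if:
\begin{itemize}
\item[(a)] Every evaluation $\delta_z:\F\To\Sigma$, $z\in\U$, is bounded.
\item[(b)] Pointwise multiplication is a jointly continuous map $\AU\times\F\To\F$.
\item[(c)] If $\varphi:\U\To\D$ is conformal, an analytic $f:\U\To\Sigma$ lies in $\F$ exactly when $\varphi f$ does, and there is $K=K[\varphi]>0$ such that
$$
K^{-1}\|\varphi f\|_\F\leq\|f\|_\F\leq K\|\varphi f\|_\F\qquad(f\in\F).
$$
\end{itemize}
It is \emph{admissible} if it satisfies (a), and (c) with $K=1$ for every $\varphi$.
\end{definition}

By (a) and the uniform boundedness principle, $\|\delta_z\|$ is bounded on compact subsets of $\U$. Cauchy's estimates then give
\begin{equation}\label{eq:loc}
\sup_{z\in E}\|J_z:\F\To\Sigma^n\|<\infty\qquad(E\subset\U\text{ compact}).
\end{equation}
In particular the \emph{Rochberg space} $\Fn_z=J_z[\F]$, with the norm
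$$
\|x\|_{\Fn_z}=\inf\{\|f\|_\F:J_zf=x\},
$$
is a Banach space continuously contained in $\Sigma^n$. We write $\F_z$ for $\F^{(1)}_z$.

\section{The analytic family of Rochberg spaces}

In this section $\F$ is an acceptable space on $\U$ and $n\geq2$ is fixed.

\subsection{Restriction to the diagonal}
Let $G\in H^\infty(\U,\F)$. Its value at $z$, which we denote by $G_z$, is itself a function on $\U$. Define $DG:\U\To\Sigma^n$ by
$$
DG(z)=J_z(G_z).
$$
This function is analytic. Indeed, if $G_z=\sum_k(z-u)^kg_k$ is the Taylor expansion of $G$ at $u\in\U$, then $DG(z)=\sum_k(z-u)^k(Jg_k)(z)$, and this series of analytic functions converges uniformly near $u$ by (\ref{eq:loc}). Set
$$
\sS=\{DG:G\in H^\infty(\U,\F)\},\qquad \|F\|_\sS=\inf\{\|G\|_\infty:DG=F\}.
$$
Each operator $G\mapsto DG(z)$ is bounded, so $\ker D$ is closed and $\sS$ is a Banach space.

\begin{lemma}\label{lem:basic}
Let $f\in\F$, $F\in\sS$, $z\in\U$ and $a\in H^\infty(\U)$. Then:
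\begin{enumerate}
\item $Jf\in\sS$ and $\|Jf\|_\sS\leq\|f\|_\F$.
\item $F(z)\in\Fn_z$ and $\|F(z)\|_{\Fn_z}\leq\|F\|_\sS$.
\item $aF\in\sS$ and $\|aF\|_\sS\leq\|a\|_\infty\|F\|_\sS$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), apply $D$ to the constant map with value $f$. Now let $F=DG$. Then $F(z)=J_z(G_z)$ with $\|G_z\|_\F\leq\|G\|_\infty$, and $D$ sends the map $z\mapsto a(z)G_z$ to $aF$ because each $J_z$ is linear. Taking the infimum over $G$ gives (2) and (3).
\end{proof}

\subsection{Division}
If $DG$ vanishes at a point, $G$ need not vanish there. We correct it by an element of $\ker D$ so that it does.

\begin{lemma}\label{lem:div}
Let $\varphi:\U\To\D$ be conformal, $K=K[\varphi]$ and $C=1+(1+K)^n$. If $F:\U\To\Sigma^n$ is analytic and $\varphi F\in\sS$, then $F\in\sS$ and $\|F\|_\sS\leq C\|\varphi F\|_\sS$.
\end{lemma}

\begin{proof}
Write $\varphi F=DG$, and put $u=\varphi^{-1}(0)$ and $g=G_u\in\F$. Since $J_ug=\varphi(u)F(u)=0$, the function $g$ vanishes to order at least $n$ at $u$. So for $0\leq k\leq n$ the quotient $g/\varphi^k$ is analytic on $\U$, and by (c) it lies in $\F$ with norm at most $K^k\|G\|_\infty$. For $z\in\U$ define $P_z\in\F$ by
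\begin{equation}\label{eq:P}
P_z=\big(\varphi-\varphi(z)\big)^n\,\frac{g}{\varphi^n}=\sum_{k=0}^n\binom nk\big(-\varphi(z)\big)^k\,\frac{g}{\varphi^k}.
\end{equation}
The second expression shows that $P\in H^\infty(\U,\F)$, that $\|P\|_\infty\leq(1+K)^n\|G\|_\infty$, and that $P_u=G_u$. The first shows that $P_z$ vanishes to order at least $n$ at $z$, that is, $DP=0$.

As $G-P$ vanishes at $u$, the Schwarz lemma for $\F$-valued functions provides $H\in H^\infty(\U,\F)$ such that
$$
G_z-P_z=\varphi(z)H_z\quad(z\in\U),\qquad\|H\|_\infty=\|G-P\|_\infty\leq C\|G\|_\infty.
$$
Then $\varphi\,DH=DG-DP=\varphi F$. Hence $F=DH$ off $u$, and also at $u$ by continuity. It only remains to take the infimum over $G$.
\end{proof}

\subsection{The main result}
The space $\sS$ has all the required properties, except that we only know $J$ to be contractive. To make it isometric we keep track of the last coordinate.

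\begin{theorem}\label{th:main}
For every acceptable space $\F$ of analytic functions $\U\To\Sigma$ and every $n\geq2$, there is an acceptable space $\sT$ of analytic functions $\U\To\Sigma^n$ such that:
\begin{itemize}
\item[(i)] If $f\in\F$, then $\tau_{(n,0]}f\in\sT$ and $\|\tau_{(n,0]}f\|_\sT=\|f\|_\F$.
\item[(ii)] $\sT_u=\Fn_u$, with equal norms, for all $u\in\U$.
\end{itemize}
\end{theorem}

\begin{proof}
First, $\sS$ is acceptable: (a) follows from Lemma~\ref{lem:basic}(2), (b) from Lemma~\ref{lem:basic}(3), and (c) from Lemmas~\ref{lem:basic}(3) and~\ref{lem:div}. Let $\pi:\Sigma^n\To\Sigma$ be the last coordinate and set
$$
\sT=\{F\in\sS:\pi F\in\F\},\qquad\|F\|_\sT=\max\big(\|F\|_\sS,\|\pi F\|_\F\big).
$$
The map $F\mapsto(F,\pi F)$ identifies $\sT$ with the space of pairs $(F,f)\in\sS\oplus_\infty\F$ such that $\pi F(z)=f(z)$ for all $z$. This space is closed by (a), so $\sT$ is complete. Conditions (a), (b) and (c) hold in both $\sS$ and $\F$, and $\pi(aF)=a\,\pi F$ for every scalar function $a$. They therefore hold in $\sT$, the last one with the constant $C$ of Lemma~\ref{lem:div}.

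Since $\pi Jf=f$, Lemma~\ref{lem:basic}(1) gives (i). Evaluating at $u$, we see from (i) that $\Fn_u\subset\sT_u$ contractively. By Lemma~\ref{lem:basic}(2), $\sT_u\subset\Fn_u$ contractively. This proves (ii).
\end{proof}

\section{Derivation of the family. A counter-example}

\subsection{The choice of $\sT$ is immaterial}
Section~7 of \cite{ccc} goes on to study the Rochberg spaces of the space $\sT$ built there. We do not claim that our space is the same one, but either can be used for that purpose.

\begin{proposition}
Let $\F$ be acceptable, $u\in\U$ and $m\geq1$. All acceptable spaces $\sT$ of functions $\U\To\Sigma^n$ such that $J[\F]\subset\sT$ and $\sT_u=\Fn_u$ have the same Rochberg space $\sT^{(m)}_u$, up to equivalence of norms.
\end{proposition}

\begin{proof}
Take a conformal $\varphi:\U\To\D$ with $\varphi(u)=0$. Given $F\in\sT$, choose $f_0\in\F$ with $J_uf_0=F(u)$. By (c), $F=Jf_0+\varphi F_1$ with $F_1\in\sT$. After $m$ such steps,
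$$
F=\sum_{k<m}\varphi^kJf_k+\varphi^mF_m\qquad(f_k\in\F,\ F_m\in\sT).
$$
Conversely, every sum $\sum_{k<m}\varphi^kJf_k$ lies in $\sT$. Hence $\sT^{(m)}_u$ consists of the lists of the first $m$ Taylor coefficients at $u$ of these sums, and this set does not depend on $\sT$. The norms in question are complete and make the inclusion into $(\Sigma^n)^m$ continuous, so they are equivalent by the closed graph theorem.
\end{proof}

\subsection{Admissibility cannot be kept}
It is remarked in \cite[\S6.3]{ccc} that the theorem has no version for admissible spaces. Here is a precise form of that remark.

\begin{proposition}
If $\F\neq0$ is admissible and $n\geq2$, then no admissible space of functions $\U\To\Sigma^n$ contains $J[\F]$.
\end{proposition}

\begin{proof}
Suppose $\sT$ does. Then $J:\F\To\sT$ is bounded by the closed graph theorem. Fix a nonzero $f\in\F$ and a conformal $\varphi:\U\To\D$. For $k\geq1$ the function $F_k=\varphi^{-k}J(\varphi^{n+k}f)$ is analytic on $\U$, so it lies in $\sT$, and $\|F_k\|_\sT\leq\|J\|\,\|f\|_\F$ because both spaces are admissible. But the next-to-last coordinate of $F_k$ is
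$$
(n+k)\varphi^{n-1}\varphi'f+\varphi^nf',
$$
which is unbounded in $k$ at any point where $\varphi f\neq0$. This contradicts (a).
\end{proof}

\section{Appendix: The algebra of multipliers}

Fix a conformal $\psi:\U\To\D$. The algebra $\AU$ consists of the functions $a=\sum_{k\geq0}c_k\psi^k$ for which all the norms
$$
|a|_m=\sup_{k\geq0}\,(1+k)^m|c_k|\qquad(m=1,2,\dots)
$$
are finite, and it carries the topology they define. It does not depend on $\psi$ \cite[Appendix]{ccc}, although we have not used this. Its inclusion into $H^\infty(\U)$ is continuous because
$$
\|a\|_\infty\leq\sum_{k\geq0}|c_k|\leq|a|_2\sum_{k\geq0}(1+k)^{-2}\leq2|a|_2.
$$

\end{document}
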